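# Depth-Independent Preconditioning and High-Order Time Integration for the Serre-Green-Naghdi Equations with a Moving Shoreline

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Serre-Green-Naghdi (SGN) equations are used to simulate waves running up a beach, where the depth vanishes and their elliptic constraint degenerates. Existing conditioning bounds and error estimates require the depth to stay away from zero. We remove this requirement. We first build a preconditioner from constant coefficient solves, one for each geometric level of depth. Its condition number has an explicit bound that involves the surface and bottom slopes but not the depth contrast, and that remains valid with dry states.

We then give a linearly implicit, fixed-grid scheme for the nonlinear two-dimensional equations with bathymetry. It converges with any prescribed order $p\ge4$ to every solution that is smooth up to a transversal moving shoreline and satisfies the sign condition of Lannes and Métivier. The time step is proportional to the mesh width, and all constants are uniform in the shallowness parameter. On an $N\times N$ grid, the linear algebra for the whole simulation takes $O(N^3\log^3N)$ operations.

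## 1 Introduction

The shallow water equations describe long waves to leading order in the ratio of depth to wavelength. The SGN equations [12, 22] retain the next order without assuming a small amplitude, which has made them a standard nearshore model. Two features make them hard to compute. First, the acceleration is defined implicitly, through an elliptic operator $\mathcal G_{\eta,h}$ that depends on the depth $\eta$ and the bathymetry $h$. Second, in run-up and flooding the wet region $\{\eta>0\}$ is itself unknown, and $\mathcal G_{\eta,h}$ degenerates on its boundary.

Feng, Shirokoff and Choi [10] reduced the first difficulty to constant coefficient solves. Their condition number bound grows like $(\eta_{\max}/\eta_{\min})^3$ and excludes dry states. They also proposed a linearly implicit second order method and proved its zero-stability for a linear constraint with frozen coefficients.

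This leaves two questions. Can constant coefficient solves precondition $\mathcal G_{\eta,h}$ at every contrast, dry states included? Can a linearly implicit scheme be proved to converge for the nonlinear equations, at high order and through wetting and drying? We answer both affirmatively, the second for regular solutions.

### 1.1 Prior Numerical Work on the SGN Equations

The constraint has been handled by splitting [4], by multigrid [19], by modifying the model [15], and by hyperbolic relaxation [13]. Several of these methods are used with dry states. The convergence theory is narrower. Antonopoulos, Dougalis and Mitsotakis [2] proved error estimates for semidiscrete Galerkin methods in one dimension, with a flat bottom and positive depth. Duchêne [9] justified a relaxation at the PDE level, also for positive depth. We know of no earlier convergence theorem for an SGN scheme with a moving shoreline.

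Lannes and Métivier [16] proved well-posedness of the one-dimensional shoreline problem. They found that dispersion and topography together modify the effective gravity at the shore, and that the modified gravity must enter the energy. Our Lemma B.5 is a two-dimensional Eulerian version of their linear estimate.

Our scheme borrows several ideas. Continuing the solution through the wet-dry boundary appears in [18], and taking the depth to be the positive part of an unconstrained variable appears in [8]. The ghost penalty is due to Burman [5], and it serves as an extension operator in [17]. Unfitted space-time methods are analyzed in [6, 14] for linear problems on prescribed domains. Solution-driven boundaries are treated in [7, 11] for other equations. Weighted combinations of constant coefficient inverses are used as preconditioners in [1, 3].

### 1.2 Contribution of this Work and Organization of Paper

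We prove three results.

1. **Preconditioning (Theorem 4.1).** Localized constant coefficient solves precondition $\mathcal G_{\eta,h}$ for every Lipschitz depth $\eta\ge0$. For slopes up to $1/10$, one choice of levels gives a condition number below $12$ at every contrast.
2. **Convergence (Theorem 5.1).** A scheme with one linear system per step converges with order $p$ in the energy norm and locates the shoreline with order $p-1$.
3. **Cost (Theorem 5.2).** The preconditioned systems have condition numbers bounded independently of the mesh, the shallowness parameter, and the way the shoreline cuts the grid.

The equations are stated in §2 and background is collected in §3. The preconditioner is given in §4 and the scheme in §5. The proofs are in the Appendices.

## 2 The Serre-Green-Naghdi Equations

### 2.1 Weak Form of the SGN Equations

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, and let $0<\mu\le1$ be the shallowness parameter; the scaling of [10] is $\mu=1$. The unknown $y=(\zeta,u)$ consists of the surface elevation and the depth-averaged velocity. Put $\eta=h+\zeta$ and $D_t=\partial_t+u\cdot\nabla$. On the wet set $\mathcal W(t)=\{\eta(t)>0\}$ the equations are

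$$\zeta_t+\nabla\cdot(\eta u)=0,\qquad D_tu+\nabla\zeta=\frac\mu\eta\nabla\left(\tfrac13\eta^3G+\tfrac12\eta^2F\right)-\mu\left(\tfrac12\eta G+F\right)\nabla h,\tag{2.1}$$

where

$$F=\nabla h\cdot D_tu+u\cdot(\nabla^2h)u,\qquad G=D_t(\nabla\cdot u)-(\nabla\cdot u)^2.$$

For a test function $z=(\varphi,v)$ define

$$\begin{aligned}\mathcal N(y;z)={}&\big(\zeta_t+\nabla\cdot(\eta u)\big)\varphi+\eta(D_tu+\nabla\zeta)\cdot v\\&+\mu\eta\left(F+\tfrac12\eta G\right)\nabla h\cdot v+\mu\eta^2\left(\tfrac12F+\tfrac13\eta G\right)\nabla\cdot v.\end{aligned}\tag{2.2}$$

Since $\eta$ vanishes on the shoreline, integration by parts gives

$$\int_{\mathcal W(t)}\mathcal N(y;z)\,dx=0\tag{2.3}$$

with no boundary condition on $z$. The expression $\mathcal N$ is a polynomial of degree five in $y$ and its derivatives, so it makes sense for either sign of $\eta$. We write $\mathcal N'(y)[w;z]$ and $\mathcal N''(y)[w,\tilde w;z]$ for its first and second variations in $y$.

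For $w=(\theta,e)$ set

$$L_\eta v=\Big(v,\ \sqrt\mu\,\big(\nabla h\cdot v+\tfrac12\eta\nabla\cdot v\big),\ \sqrt{\mu/12}\;\eta\nabla\cdot v\Big),\qquad m_\eta[w,z]=\theta\varphi+\eta\,L_\eta e\cdot L_\eta v.$$

The terms of (2.2) that contain a time derivative are exactly $m_\eta[y_t,z]$.

### 2.2 Regular Solutions with a Shoreline

Fix an integer $p\ge4$ and a constant $K\ge1$. We call $y$ a *regular solution* on $[0,T]$ if the following hold.

- **(H1)** $\|h\|_{C^{p+2}(\mathbb T^2)}+\|y\|_{C^{p+2}([0,T]\times\mathbb T^2)}\le K$, and (2.1) holds where $\eta>0$.
- **(H2)** $|\nabla\eta|\ge1/K$ wherever $|\eta|\le1/K$.
- **(H3)** $1-\mu F\ge1/K$ on the shoreline $\Gamma(t)=\{\eta(t)=0\}$.

On land, $y$ is any smooth extension with $\eta<0$, and it satisfies no equation there. The physical depth is $\eta_+=\max(\eta,0)$.

**Remark 1** (The hypotheses). Condition (H2) says that the surface meets the bed transversally. Condition (H3) is the sign condition of [16]. On $\Gamma(t)$, equation (2.1) reduces to $D_tu=-(1-\mu F)\nabla\zeta$, and hence

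$$(1-\mu F)(1-\mu\nabla h\cdot\nabla\zeta)=1-\mu\,u\cdot(\nabla^2h)u.$$

So (H3) holds for gentle slopes unless the centrifugal acceleration over the bed reaches that of gravity. Smoothness up to the shoreline is a real assumption, because the dispersive operator has a regular singular point there [16]. We do not prove an existence theorem. ♣

**Remark 2** (Examples). Let $h$ be constant, $V\in C_c^\infty(0,\frac14)$ and $H'(s)=V(s)^2/s$, with $H$ vanishing at a point where $V\ne0$. The vortex with depth $H(|x|)$ and azimuthal velocity $V(|x|)$ has a dry core and satisfies $F=G=0$. Translated at any constant velocity, it is a regular solution for every $p$ and $\mu$. It wets on one side and dries on the other. ♣

## 3 Mathematical Background for the Constraint Equation

### 3.1 Bilinear Forms and Conditioning Numbers

The operator $\mathcal G_{\eta,h}$ is defined by the form

$$B_\eta[u,v]=\int_{\{\eta>0\}}\eta\,L_\eta u\cdot L_\eta v\,dx.$$

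It acts on the Hilbert space of fields on $\{\eta>0\}$ for which $\eta^{1/2}u$ and $\eta^{3/2}\nabla\cdot u$ are square integrable. The condition number $\kappa$ of a preconditioned operator is the ratio of the endpoints of its spectrum. Conjugate gradient reduces the energy norm of the error by a factor $\epsilon$ in $O(\sqrt\kappa\log(2/\epsilon))$ iterations.

We use Nepomnyaschikh's fictitious space lemma; see [23].

**Lemma 3.1.** *Let $R:Y\to X$ be a linear map of Hilbert spaces with adjoint $R^\dagger$. If $\|R\|\le a$ and $R$ has a right inverse $R_0$ with $\|R_0\|\le b$, then the spectrum of $RR^\dagger$ lies in $[b^{-2},a^2]$.*

*Proof.* We have $\|R^\dagger u\|\le a\|u\|$ and $\|u\|^2=(R_0u,R^\dagger u)\le b\|u\|\,\|R^\dagger u\|$. ∎

Suppose the inner products of $X$ and $Y=\bigoplus_jY_j$ are given by operators $\mathcal G$ and $\mathcal A_j$, and that $R(v_j)_j=\sum_jR_jv_j$. Then $RR^\dagger=\big(\sum_jR_j\mathcal A_j^{-1}R_j^T\big)\mathcal G$.

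### 3.2 Splines

Divide $\mathbb T^2$ into closed square cells $Q$ of side $\delta=1/N$. Let $S$ be the space of periodic tensor-product splines of degree $k=p+1$ and class $C^{k-1}$. Its B-spline basis is $(b_i)$, and $x_i$ is the centre of the support of $b_i$. Write $f=\sum f_ib_i$, and write $i\sim Q$ if $b_i$ is not identically zero on $Q$.

The following facts are standard [21], with constants depending only on $k$.

- **(S1)** The $b_i$ with $i\sim Q$ form a basis of the tensor-product polynomials on $Q$. Thus $\max_{i\sim Q}|f_i|\simeq\|f\|_{L^\infty(Q)}\simeq\delta^{-1}\|f\|_{L^2(Q)}$ and $\|\nabla^jf\|_{L^\infty(Q)}\lesssim\delta^{-j}\|f\|_{L^\infty(Q)}$.
- **(S2)** There is a linear quasi-interpolant $\Pi$ into $S$ with $\|\nabla^j(f-\Pi f)\|_{L^\infty(Q)}\lesssim\delta^{k+1-j}\|f\|_{C^{k+1}}$ for $0\le j\le k$.

For an array $g$, put $g\odot f=\sum g_if_ib_i$. If $|g_i-\bar g|\le\epsilon$ for all $i\sim Q$, then (S1) gives

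$$\|\nabla^j(g\odot f-\bar gf)\|_{L^\infty(Q)}\lesssim\epsilon\,\delta^{-j}\|f\|_{L^\infty(Q)}.\tag{3.1}$$

## 4 Preconditioner for the Operator $\mathcal G_{\eta,h}$

Fix a ratio $r>1$ and the depth levels $d_j=r^j$, $j\in\mathbb Z$. Let

$$\chi_j(s)=\cos\left(\tfrac\pi2(\log_rs-j)\right)\quad\text{for }d_{j-1}\le s\le d_{j+1},$$

and let $\chi_j=0$ otherwise. Then $\sum_j\chi_j^2=1$ on $(0,\infty)$. With $\alpha_j(s)=s^{-1/2}\chi_j(s)$, define

$$\mathcal A_j=I-\tfrac\mu3d_j^2\,\nabla(\nabla\cdot),\qquad \mathcal P^{-1}=\sum_j\alpha_j(\eta)\,\mathcal A_j^{-1}\,\alpha_j(\eta).\tag{4.1}$$

Each $\mathcal A_j$ has constant coefficients and is inverted on the whole torus.

**Theorem 4.1.** *Let $\eta\ge0$ and $h$ be Lipschitz, and put*

$$\sigma=\sqrt\mu\,\big(\|\nabla h\|_\infty+c_r\|\nabla\eta\|_\infty\big),\qquad c_r^2=\tfrac1{12}\big(1+\pi^2/\ln^2r\big).$$

*Then the spectrum of $\mathcal P^{-1}\mathcal G_{\eta,h}$ lies in $[r^{-2}(1+\sigma)^{-2},\,(r+\sigma)^2]$. In particular,*

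$$\kappa\le r^2(1+\sigma)^2(r+\sigma)^2\le r^4(1+\sigma)^4.$$

The proof is in Appendix A.

The quantities $\sqrt\mu|\nabla h|$ and $\sqrt\mu|\nabla\eta|$ are the physical slopes. If both are at most $1/10$, then $r=\sqrt2$ gives $\kappa<12$. If both are at most $s\le1$, then $r=1+\sqrt s$ gives $\kappa=1+O(\sqrt s)$. For comparison, the bound of [10] exceeds $19(\eta_{\max}/\eta_{\min})^3$ whenever the bottom is not flat.

For positive depth, (4.1) has at most $3+\log_r(\eta_{\max}/\eta_{\min})$ nonzero terms. With dry states, its discrete version in §5.2 has $O(\log N)$ terms.

**Remark 3** (Discontinuous depth). Suppose $\eta$ is only measurable, with $\tilde\eta\le\eta\le c\,\tilde\eta$ for some Lipschitz $\tilde\eta$. Build $\mathcal P$ and $\sigma$ from $\tilde\eta$. Then (A.1), together with the theorem for a flat bottom, gives $\kappa\le c^3r^4(1+\sigma)^8$. Thus only the contrast relative to a Lipschitz envelope of the depth matters. ♣

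## 5 Time-stepping for the SGN Equations

### 5.1 A Linearly Implicit Method with Wetting and Drying

Take times $0=t_0<\dots<t_{n_T}=T$, with $I_n=[t_n,t_{n+1}]$ and $\tau_n=t_{n+1}-t_n$, such that

$$\tau_n\le\lambda\delta,\qquad \tau_n\le2\tau_{n-1},\qquad \tau_0\le\delta^{p+1},\qquad n_T\le\Lambda/\delta.\tag{5.1}$$

For example, start from $\tau_0=\delta^{p+1}$ and double the step until it reaches $\lambda\delta$. This adds $O(\log N)$ steps and makes the method self-starting.

Step $n$ produces a union of cells $\Omega_n$ and a function $y^n=(\zeta^n,u^n)$ on $I_n\times\Omega_n$ that is polynomial in time. Start from $\Omega_{-1}=\mathbb T^2$ and the time-independent function $y^{-1}=\Pi y(0)$.

**Predict.** Let $y^*$ be the polynomial $y^{n-1}$, evaluated on $I_n$. Put $\eta^*=h+\zeta^*$ and

$$\mathcal W^*(t)=\{x\in\Omega_{n-1}:\eta^*(t,x)>0\}.$$

**Activate.** Let $\Omega_n$ be the union of the cells at distance at most $\delta$ from $\mathcal W^*(t_n)$. These cells are *active*, as are the indices $i\sim Q$ for active $Q$. Let $S_n$ be the restriction of $S^3$ to $\Omega_n$. Let $V_n$ be the space of $S_n$-valued polynomials of degree at most $p$ on $I_n$.

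**Correct.** Find $y^n\in V_n$ such that, for all $z\in V_n$,

$$\begin{aligned}&\int_{I_n}\int_{\mathcal W^*(t)}\Big(\mathcal N(y^*;z)+\mathcal N'(y^*)[y^n-y^*;z]\Big)\,dx\,dt\\&\qquad+\int_{\mathcal W^*(t_n)}m_{\eta^*}[y^n-y^*,z]\Big|_{t=t_n}dx+\frac1{\tau_n}\int_{I_n}J_n[y^n,z]\,dt=0.\end{aligned}\tag{5.2}$$

Here $J_n$ is the ghost penalty

$$J_n[w,z]=\delta^{2k+1}\sum_E\int_E\Big([\![\partial_\nu^k\theta]\!]\,[\![\partial_\nu^k\varphi]\!]+\delta\,[\![\partial_\nu^ke]\!]\cdot[\![\partial_\nu^kv]\!]\Big).$$

The sum runs over the edges $E$ shared by two active cells, and $[\![\partial_\nu^k\,\cdot\,]\!]$ is the jump of the $k$th normal derivative. We assume that the integrals are evaluated exactly.

Equation (5.2) is one Newton step, on the predicted wet region, for a discontinuous Galerkin method in time. The computed depth and shoreline are

$$\eta_\delta=(h+\zeta^n)_+\ \text{ on }\Omega_n,\qquad \eta_\delta=0\ \text{ elsewhere},\qquad\Gamma_\delta(t)=\{x\in\Omega_n:h+\zeta^n=0\}.$$

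The depth is nonnegative by construction, without a threshold or a limiter. The lake at rest $y=0$ solves (5.2) exactly, whatever the dry land.

### 5.2 Solution of the Linear System

Use the active B-splines in space, and in time the Legendre polynomials orthonormal for $dt/\tau_n$. Then (5.2) becomes a sparse system $\mathbf K\mathbf y=\mathbf b$.

For each active $i$, let $\rho_i=\delta+\eta^*_+(t_n,x)$ at any point $x\in\operatorname{supp}b_i\cap\Omega_{n-1}$. If there is no such point, let $\rho_i=\delta$. Take $r=2$ in §4. Let $\mathbf A_j$ be the Galerkin matrix of $\mathcal A_j$ on $S^2$; it is inverted by FFTs. Let $\mathbf R_j$ multiply the $i$th coefficient by $\alpha_j(\rho_i)$ if $i$ is active, and discard it otherwise. On each temporal coefficient, set

$$\mathbf P^{-1}=\operatorname{diag}\Big(\delta^{-2}\mathbf I,\ \sum_j\mathbf R_j\mathbf A_j^{-1}\mathbf R_j^T\Big).$$

Apply conjugate gradient to $\mathbf K^T\mathbf P^{-1}\mathbf K\mathbf y=\mathbf K^T\mathbf P^{-1}\mathbf b$, with preconditioner $\mathbf P$ and initial guess zero. Stop when

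$$\|\mathbf K\mathbf y-\mathbf b\|_{\mathbf P^{-1}}\le\delta^{p+1}.\tag{5.3}$$

### 5.3 Convergence and Cost

**Theorem 5.1.** *Let $p\ge4$ and $K,\Lambda\ge1$. There exist $\lambda_0=\lambda_0(p,K)>0$, and $\delta_0,C>0$ depending only on $p,K,\Lambda$, with the following property.*

*Let $0<\mu\le1$, let $y$ be a regular solution, let $\delta\le\delta_0$, and let (5.1) hold with $\lambda\le\lambda_0$. Then every step is well defined and (5.2) has a unique solution. If each $y^n$ satisfies (5.3), then for all $n$ and all $t\in I_n$,*

$$\|\eta_\delta-\eta_+\|_{L^2(\mathbb T^2)}+B_{\eta(t)}[u^n-u,u^n-u]^{1/2}\le C\delta^p,$$

$$\|\eta_\delta-\eta_+\|_{L^\infty(\mathbb T^2)}+\operatorname{dist}_H(\Gamma_\delta(t),\Gamma(t))\le C\delta^{p-1},$$

$$\|u^n-u\|_{L^\infty(\mathcal W(t))}\le C\delta^{p-3/2}.$$

*Here $\operatorname{dist}_H$ is the Hausdorff distance.*

**Theorem 5.2.** *In the setting of Theorem 5.1, the singular values of $\mathbf P^{-1/2}\mathbf K\mathbf P^{-1/2}$ lie in $[1/C',C']$, where $C'=C'(p,K)$. The criterion (5.3) is met after $O(\log N)$ iterations. Once assembled, all the linear systems together are solved in $O(N^3\log^3N)$ operations.*

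The proofs are in Appendices B and C. The space-time grid has $O(N^3)$ unknowns, so the cost per unknown is polylogarithmic.

**Remark 4** (Why the depth is not simply frozen). Varying the depth in the dispersive terms produces the term $\mu F\theta\,\nabla\cdot(\eta v)$. Away from the shore, the energy controls it. At the shore it has the same order as the hydrostatic term. The Newton linearization treats it implicitly, and (H3) makes the resulting system symmetrizable. ♣

## 6 Discussion and Conclusions

Constant coefficient solves suffice for the SGN constraint at any depth contrast, provided that one is used for each depth level. Combined with a Newton step on a predicted wet region, they give a method that keeps its order through wetting and drying, under a hyperbolic step restriction.

The convergence theorem concerns regular solutions. It does not cover breaking waves, merging shorelines, or solutions less smooth than $C^6$. Mass is conserved only to the order of the error. We have not analyzed quadrature on cut cells, for which high order rules exist [20], and we report no numerical tests.

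## Appendix A. Proof of Theorem 4.1

Write $\sigma=\sigma_h+\sigma_\eta$ with $\sigma_h=\sqrt\mu\|\nabla h\|_\infty$. Norms without a subscript are $L^2$ norms. Let

$$B_0[u,u]=\|\eta^{1/2}u\|^2+\tfrac\mu3\|\eta^{3/2}\nabla\cdot u\|^2.$$

The triangle inequality, applied to $L_\eta u$, gives

$$\big|B_\eta[u,u]^{1/2}-B_0[u,u]^{1/2}\big|\le\sigma_h\|\eta^{1/2}u\|.\tag{A.1}$$

Also $\|\eta^{1/2}u\|^2$ is at most both $B_\eta[u,u]$ and $B_0[u,u]$.

Abbreviate $\alpha_j=\alpha_j(\eta)$ and put $\beta_j=\eta\alpha_j$. These functions are Lipschitz and are supported where $r^{-1}\le\eta/d_j\le r$. We have

$$\sum\chi_j^2=1,\qquad\sum\chi_j\chi_j'=0,\qquad\sum\chi_j'(s)^2=\frac{\pi^2}{4s^2\ln^2r}.$$

Hence, almost everywhere on $\{\eta>0\}$,

$$\sum\alpha_j\beta_j=1,\qquad \eta^3\sum|\nabla\alpha_j|^2=\eta\sum|\nabla\beta_j|^2=3c_r^2|\nabla\eta|^2.\tag{A.2}$$

Let $Y$ consist of the sequences $v=(v_j)$ in $H_{\rm div}(\mathbb T^2)$ with $\|v\|_Y^2=U^2+W^2<\infty$, where

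$$U^2=\sum\|v_j\|^2,\qquad W^2=\tfrac\mu3\sum d_j^2\|\nabla\cdot v_j\|^2.$$

Put $Rv=\sum\alpha_jv_j$. Then $RR^\dagger=\mathcal P^{-1}\mathcal G_{\eta,h}$.

*Step 1: the norm of $R$.* Let $u=Rv$. The product rule, (A.2) and Cauchy–Schwarz in $j$ give

$$\|\eta^{1/2}u\|\le U,\qquad\sqrt{\mu/3}\,\|\eta^{3/2}\nabla\cdot u\|\le rW+\sigma_\eta U.$$

So $B_0[u,u]^{1/2}\le(r+\sigma_\eta)\|v\|_Y$. By (A.1), $\|R\|\le r+\sigma$.

*Step 2: a right inverse.* Given $u$, take $v_j=\beta_ju$, extended by zero. Then $Rv=u$ and $U=\|\eta^{1/2}u\|$. By (A.2),

$$W\le r\big(\sqrt{\mu/3}\,\|\eta^{3/2}\nabla\cdot u\|+\sigma_\eta U\big).$$

Therefore

$$\|v\|_Y\le r\big(B_0[u,u]^{1/2}+\sigma_\eta U\big)\le r(1+\sigma)B_\eta[u,u]^{1/2}.$$

Lemma 3.1 completes the proof. ∎

## Appendix B. Proof of Theorem 5.1

The symbols $\lesssim$, $\simeq$, $O(\cdot)$ and $C$ now refer to constants that depend only on $p$ and $K$. We assume $\lambda\le1/(8K^2)$, and that $\delta$ is small in terms of $p,K,\Lambda$.

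### B.1 Norms and the Induction Hypothesis

Fix $n$. Put $\tau=\tau_n$ and $\rho=\delta+\eta_+(t_n,\cdot)$. The weight $\rho$ changes by a bounded factor over distances $O(\delta)$, and from one step to the next. Define

$$|z|_\rho^2=\varphi^2+\rho|v|^2+\mu\rho^3(\nabla\cdot v)^2,\qquad\|z\|_{S_n}^2=\int_{\Omega_n}|z|_\rho^2\,dx,\qquad\|z\|_{V_n}^2=\frac1\tau\int_{I_n}\|z\|_{S_n}^2\,dt,$$

$$\langle z\rangle_Q=\sup_{I_n\times Q}\big(|z|_\rho+\tau|z_t|_\rho+\delta|\partial_1z|_\rho+\delta|\partial_2z|_\rho\big).$$

Inverse inequalities, applied separately to the polynomials $\varphi$, $v$ and $\nabla\cdot v$, give

$$\sum_{Q\subset\Omega_n}\delta^2\langle z\rangle_Q^2\simeq\|z\|_{V_n}^2\qquad(z\in V_n).\tag{B.1}$$

Let $y_I^n$ be the polynomial in $t$ that interpolates $\Pi y$ at $p+1$ equally spaced points of $I_n$, endpoints included. Put $y_I^{-1}=\Pi y(0)$. Then $y_I^n(t_n)=y_I^{n-1}(t_n)$, and on $I_n$,

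$$\langle y_I^n-y\rangle_Q+\langle y_I^{n-1}-y\rangle_Q\lesssim\delta^{p+1},\qquad J_n[y_I^n,y_I^n]\lesssim\delta^{2p+4}.\tag{B.2}$$

To see this, split each error into the time interpolant of $\Pi y-y$ and the time interpolation error of $y$. Use (S2) for the first part and Taylor's theorem for the second. The extrapolation of $y_I^{n-1}$ is stable because $\tau_n\le2\tau_{n-1}$. For $n=0$, use $\tau_0\le\delta^{p+1}$. The jumps in $J_n$ are $O(\delta)$ by (S2).

Let $w^n=y^n-y_I^n$, so that $w^{-1}=0$. We prove by induction that

$$\{\eta(t_n)\ge-\delta/(2K)\}\subset\Omega_n,\qquad\|w^n\|_{V_n}\le\delta^{p-1/4}.\tag{B.3}$$

Assume (B.3) for all earlier steps, and put $\gamma=\delta^{p-5/4}$. Since $p\ge4$,

$$\gamma/\delta\le\delta^{7/4},\qquad\gamma^2\le\delta^{p+1}.$$

The prediction error is $y^*-y=w^{n-1}+(y_I^{n-1}-y)$. By (B.1)–(B.3) and stability of extrapolation, over the cells $Q\subset\Omega_{n-1}$,

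$$\max_Q\langle y^*-y\rangle_Q\lesssim\gamma,\qquad\Big(\sum_Q\delta^2\langle y^*-y\rangle_Q^2\Big)^{1/2}\lesssim\delta\gamma.\tag{B.4}$$

### B.2 Geometry

Hypothesis (H2) has two consequences.

- **(G1)** Between any two levels $a,a'\in[-1/K,1/K]$, a gradient line of $\eta(t,\cdot)$ has length at most $K|a-a'|$.
- **(G2)** For $\epsilon\le1/K$, the strip $\{|\eta(t)|\le\epsilon\}$ has area $O(\epsilon)$, and it covers a fraction $O(\epsilon/\delta)$ of any cell.

For (G2), note that on every sufficiently small square meeting the strip, one partial derivative of $\eta$ is at least $1/(2K)$ in modulus.

**Lemma B.1.** *For $t\in I_n$ the following hold.*

*(a) The sets $\mathcal W(t)$ and $\mathcal W^*(t)$ differ only within $\{|\eta(t)|\le C\gamma\}$.*

*(b) We have $\{\eta(t_n)\ge-\delta/(2K)\}\subset\Omega_n\subset\{\eta(t_n)\ge-C\delta\}$. Also $\{\eta(t)\ge-\delta/(4K)\}\subset\Omega_n\cap\Omega_{n-1}$, so both wet sets lie in $\Omega_n\cap\Omega_{n-1}$.*

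*(c) Every active cell is joined to a cell on which $\eta(t_n)\ge\delta$ by a chain of $O(1)$ active cells sharing edges.*

*Proof.* Over two time steps, $\eta$ changes by at most $2K\lambda\delta\le\delta/(4K)$. Hence $\{\eta(t)\ge-\delta/(4K)\}\subset\Omega_{n-1}$. On $\Omega_{n-1}$ we have $|\eta^*-\eta|\lesssim\gamma$ by (B.4). This proves (a).

By (a) and (G1), any point with $\eta(t_n)\ge-\delta/(2K)$ lies within $\delta/2+O(\gamma)\le\delta$ of $\mathcal W^*(t_n)$. Every cell containing it is therefore active. Conversely, every point of an active cell lies within $3\delta$ of $\mathcal W^*(t_n)$. This proves (b).

For (c), go from the cell to the closure of $\mathcal W^*(t_n)$ along a segment of length at most $\delta$. Then, if necessary, ascend the gradient of $\eta(t_n)$ up to the level $(1+2K)\delta$. The path has length $O(\delta)$ and stays within $\delta$ of $\mathcal W^*(t_n)$. So all cells meeting it are active, and they contain the required chain. ∎

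In particular, $|\eta|\lesssim\rho$ on $I_n\times\Omega_n$. Define

$$M_t[w,z]=\int_{\mathcal W(t)}m_{\eta(t)}[w,z]\,dx,\qquad M^*[w,z]=\int_{\mathcal W^*(t_n)}m_{\eta^*(t_n)}[w,z]\,dx.$$

**Lemma B.2.** *For $w,z\in S_n$ and $t\in I_n$,*

$$M_{t_n}[w,w]+J_n[w,w]\simeq\|w\|_{S_n}^2,$$

$$|(M_t-M_{t_n})[w,z]|\lesssim\lambda\|w\|_{S_n}\|z\|_{S_n},\qquad|(M^*-M_{t_n})[w,z]|\lesssim\frac\gamma\delta\|w\|_{S_n}\|z\|_{S_n}.$$

*The last bound also holds for $w\in S_{n-1}$, with the norm of that space.*

*Proof.* The upper bound in the equivalence follows from (S1).

For the lower bound, first consider cells on which $\eta(t_n)\ge\delta$. There $\rho\simeq\eta$ and

$$m_\eta[w,w]\ge\theta^2+\eta|e|^2+\tfrac\mu{12}\eta^3(\nabla\cdot e)^2.$$

On every other active cell $\rho\simeq\delta$, and by (S1) it suffices to bound the integral of $\theta^2+\delta|e|^2$. The polynomial pieces of a spline $f$ on cells $Q,Q'$ with common edge $E$ differ by $\pm[\![\partial_\nu^kf]\!]s^k/k!$, where $s$ is the normal coordinate. Hence

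$$\|f\|_{L^2(Q')}^2\lesssim\|f\|_{L^2(Q)}^2+\delta^{2k+1}\|[\![\partial_\nu^kf]\!]\|_{L^2(E)}^2.$$

Apply this along the chains of Lemma B.1(c). Each cell lies on $O(1)$ chains, so the equivalence follows.

Next, changing the depth by $\epsilon\lesssim\delta$ changes $m_\eta[w,z]$ by $O(\epsilon/\rho)|w|_\rho|z|_\rho$. Changing the domain within $\{|\eta(t_n)|\le\epsilon\}$ affects a fraction $O(\epsilon/\delta)$ of each cell, by (G2). Take $\epsilon=K\lambda\delta$ and $\epsilon=C\gamma$, and sum over cells using inverse inequalities. The second comparison involves only cells of $\Omega_n\cap\Omega_{n-1}$. ∎

### B.3 Stability of One Step

**Lemma B.3.** *Let $Q$ be active and let $\langle q\rangle_Q\le\delta$. On $I_n\times Q$,*

$$\tau|\mathcal N'(y+q)[w;z]|\lesssim\langle w\rangle_Q|z|_\rho,\qquad\tau|\mathcal N''(y+q)[w,\tilde w;z]|\lesssim\delta^{-1}\langle w\rangle_Q\langle\tilde w\rangle_Q|z|_\rho,\tag{B.5}$$

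$$|\mathcal N'(y)[w;z]-m_\eta[w_t,z]|\lesssim\delta^{-1}\langle w\rangle_Q|z|_\rho.\tag{B.6}$$

*Proof.* Write $\mathcal N(y;z)=m_\eta[y_t,z]+\mathcal N_0(y;z)$. Suppose $\langle\tilde y-y\rangle_Q\le3\delta$. Since $\delta\le\rho\lesssim1$,

$$|\tilde\eta|\lesssim\rho,\qquad|\tilde u|+|\nabla\tilde\zeta|+\sqrt\mu\,\rho|\nabla\cdot\tilde u|\lesssim1,\qquad|\nabla\tilde u|+\sqrt\mu\,\rho|\nabla\nabla\cdot\tilde u|\lesssim\rho^{-1/2}.$$

So the parts of $\tilde F$ and $\sqrt\mu\,\tilde\eta\tilde G$ without time derivatives are $O(\rho^{-1/2})$. Inserting these bounds in (2.2) gives $|\mathcal N_0(\tilde y;z)|\lesssim|z|_\rho$. Also $|\tilde y_t|_\rho\lesssim\delta/\tau$, and hence

$$\tau|\mathcal N(\tilde y;z)|\lesssim\delta|z|_\rho.$$

Now take $\tilde y=y+q+sw+\tilde s\tilde w$ with $|s|\le\delta/\langle w\rangle_Q$ and $|\tilde s|\le\delta/\langle\tilde w\rangle_Q$. At each point, $\mathcal N(\tilde y;z)$ is a polynomial of degree at most five in $(s,\tilde s)$, and we have just bounded it on this rectangle. The resulting bounds on the coefficients of $s$ and $s\tilde s$ are (B.5).

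The same argument gives $|\mathcal N_0'(y)[w;z]|\lesssim\delta^{-1}\langle w\rangle_Q|z|_\rho$. The remaining term in (B.6) is $\theta\,(\partial_\eta m_\eta)[y_t,z]$, which is $O(\rho^{-1}|\theta||z|_\rho)$. ∎

The bilinear form of the linear system (5.2) is

$$a_n^*(w,z)=\int_{I_n}\int_{\mathcal W^*(t)}\mathcal N'(y^*)[w;z]+M^*[w(t_n),z(t_n)]+\frac1\tau\int_{I_n}J_n[w,z].$$

Let $a_n$ be the same form with $y,\mathcal W,M_{t_n}$ in place of $y^*,\mathcal W^*,M^*$.

**Lemma B.4.** *If $\lambda\le\lambda_0(p,K)$, then for $w,z\in V_n$,*

$$|(a_n^*-a_n)(w,z)|\lesssim\frac\gamma\delta\|w\|_{V_n}\|z\|_{V_n},\qquad\sup_{0\ne z\in V_n}\frac{a_n^*(w,z)}{\|z\|_{V_n}}\simeq\|w\|_{V_n}.$$

*In particular, (5.2) is uniquely solvable.*

*Proof.* By (B.4) and (B.5), replacing $y^*$ by $y$ costs a factor $\gamma/\delta$. By (B.5), (G2) and Lemma B.1(a), so does replacing $\mathcal W^*$ by $\mathcal W$. Together with (B.1) and Lemma B.2, this gives the first bound.

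By (B.6) and Lemma B.2, $a_n$ differs by $O(\lambda)\|w\|_{V_n}\|z\|_{V_n}$ from

$$a_n^0(w,z)=\int_{I_n}M_{t_n}[w_t,z]\,dt+M_{t_n}[w(t_n),z(t_n)]+\frac1\tau\int_{I_n}J_n[w,z]\,dt.$$

Choose a basis of $S_n$ that is orthonormal for $M_{t_n}+J_n$ and diagonalizes $M_{t_n}$. Rescale $I_n$ to $[0,1]$. Then $a_n^0$ is a direct sum of the forms

$$\vartheta\Big(\int_0^1f'g+f(0)g(0)\Big)+(1-\vartheta)\int_0^1fg,\qquad0\le\vartheta\le1,$$

on polynomials of degree at most $p$.

Each of these forms is nonsingular. For $\vartheta<1$, test a null vector $f$ with $g=f$. For $\vartheta=1$, the test $g=f$ gives $f(0)=0$, and then $g=f'$ gives $f'=0$. By compactness of $[0,1]$, the forms and their inverses are uniformly bounded.

Thus $a_n^0$ satisfies the second assertion, with constants independent of $\lambda$. So does $a_n^*$, once $\lambda$ and $\delta$ are small. ∎

### B.4 The Energy Identity

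Choose $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi(0)=1$, and set

$$\mathfrak g=1-\mu F\,\psi(\eta/c).$$

By (H3) and (G1), a small $c=c(p,K)$ gives, on all of $[0,T]\times\mathbb T^2$,

$$\mathfrak g\ge\frac1{2K},\qquad\|\mathfrak g\|_{C^1}\lesssim1,\qquad|\mathfrak g-1+\mu F|\lesssim\mu|\eta|.\tag{B.7}$$

Define

$$\mathcal E_t[w]=\int_{\mathcal W(t)}\big(\mathfrak g\theta^2+\eta|L_\eta e|^2\big)\,dx\simeq M_t[w,w].$$

**Lemma B.5.** *For every $w=(\theta,e)$ of class $C^2$,*

$$\int_{\mathcal W(t)}\mathcal N'(y)[w;(\mathfrak g\theta,e)]\,dx=\frac12\frac d{dt}\mathcal E_t[w(t)]+O(\mathcal E_t[w(t)]).$$

*Proof.* Work on $\mathcal W(t)$. Let $\equiv$ denote equality up to $O(|w|_\eta|z|_\eta)$, where $|\cdot|_\eta$ is $|\cdot|_\rho$ with $\eta$ in place of $\rho$.

The variation of the first term of (2.2) is $\equiv(D_t\theta+\nabla\cdot(\eta e))\varphi$.

In the other terms, first vary $u$. This changes $F$ by $\nabla h\cdot D_te+O(|e|)$, and $G$ by $D_t\nabla\cdot e+O(|e|+|\nabla\cdot e|)$. Since $D_t\eta=-\eta\nabla\cdot u=O(\eta)$, the total contribution is $\equiv\eta\,D_t(L_\eta e)\cdot L_\eta v$.

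Varying $\zeta$ in those terms gives

$$\eta\nabla\theta\cdot v+\theta\Big[(D_tu+\nabla\zeta)\cdot v+\mu(F+\eta G)\big(\nabla h\cdot v+\eta\nabla\cdot v\big)\Big].$$

Expanding the gradient in (2.1) shows that

$$D_tu+\nabla\zeta+\mu F\nabla h=\mu F\nabla\eta+O(\mu\eta).$$

The bracket therefore equals $\mu F\,\nabla\cdot(\eta v)+O(|z|_\eta)$. Altogether,

$$\mathcal N'(y)[w;z]\equiv\varphi D_t\theta+\eta\,D_t(L_\eta e)\cdot L_\eta v+\varphi\nabla\cdot(\eta e)+\eta v\cdot\nabla\theta+\mu F\theta\,\nabla\cdot(\eta v).$$

Take $z=(\mathfrak g\theta,e)$. The last three terms become

$$\nabla\cdot(\eta\theta e)+(\mathfrak g-1+\mu F)\,\theta\,\nabla\cdot(\eta e).$$

The divergence integrates to zero, and the other term is $O(|w|_\eta^2)$ by (B.7).

The first two terms are $\equiv\frac12D_t(\mathfrak g\theta^2+\eta|L_\eta e|^2)$. Since $D_t\eta=0$ on $\Gamma(t)$, the shoreline moves with $u$. The transport theorem finishes the proof. ∎

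### B.5 Completion of the Proof

*Step 1: consistency.* We claim that

$$a_n^*(w^n,z)=M_{t_n}[w^{n-1}(t_n),z(t_n)]+\ell_n(z),\qquad|\ell_n(z)|\lesssim\delta^{p+1}\|z\|_{V_n}.\tag{B.8}$$

Substitute $y^n=w^n+y_I^n$ in (5.2), and note that $y_I^n-y^*=-w^{n-1}$ at $t_n$. Taylor's formula and (B.5) give

$$\mathcal N(y^*;z)+\mathcal N'(y^*)[y_I^n-y^*;z]=\mathcal N(y;z)+\mathcal N'(y^*)[y_I^n-y;z]+\mathcal R,$$

where $\tau|\mathcal R|\lesssim\delta^{-1}\langle y^*-y\rangle_Q^2|z|_\rho$. We bound each contribution to $\ell_n(z)$, omitting the factor $\|z\|_{V_n}$.

- The term $\mathcal N'(y^*)[y_I^n-y;z]$ and the penalty on $y_I^n$ contribute $O(\delta^{p+1})$, by (B.2) and (B.5).
- The remainder $\mathcal R$ contributes $O(\delta^{-1}\cdot\gamma\cdot\delta\gamma)=O(\gamma^2)$, by (B.4).
- Replacing $M^*$ by $M_{t_n}$ in the term containing $w^{n-1}$ costs $O((\gamma/\delta)\,\delta\gamma)=O(\gamma^2)$, by Lemma B.2.
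- The solver residual contributes $O(\delta^{p+1})$, by (5.3) and Lemma C.1. That lemma uses only (B.4) and Lemma B.1 from this appendix.

It remains to bound the integral of $\mathcal N(y;z)$ over $\mathcal W^*(t)$. By (2.3) and Lemma B.1(a), only the strip $\{|\eta(t)|\le C\gamma\}$ contributes. There the mass residual is $O(\gamma)$ by (G1), because it is Lipschitz and vanishes on $\mathcal W(t)$. All other terms of (2.2) carry a factor $\eta$. Hence

$$|\mathcal N(y;z)|\lesssim\gamma\,\delta^{-1/2}|z|_\rho$$

on the part of the strip in $\Omega_n$. By (G2) and Cauchy–Schwarz, the contribution is at most a constant times

$$\tau\cdot\gamma\delta^{-1/2}\cdot\gamma^{1/2}\cdot(\gamma/\delta)^{1/2}\le\gamma^2.$$

Since $\gamma^2\le\delta^{p+1}$, this proves (B.8).

Put $\mathcal E_n=\mathcal E_{t_n}[w^{n-1}(t_n)]$, so that $\mathcal E_0=0$. Lemma B.4 and (B.8) give

$$\|w^n\|_{V_n}\lesssim\mathcal E_n^{1/2}+\delta^{p+1}.\tag{B.9}$$

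*Step 2: propagation of the energy.* Write $w^n=(\theta,e)$ and $g_i=\mathfrak g(t_n,x_i)$. Test (B.8) with

$$z=(g\odot\theta,\ e)\in V_n,$$

for which $\|z\|_{V_n}\lesssim\|w^n\|_{V_n}$. By Lemma B.4, we may replace $a_n^*$ by $a_n$ at a cost $O(\delta)\|w^n\|_{V_n}^2$.

By (3.1), $|g\odot\theta-\mathfrak g\theta|\lesssim\delta\langle w^n\rangle_Q$ on $I_n\times Q$. We use this to replace $z$ by $(\mathfrak g\theta,e)$ in every term except the penalty. By (B.5), the cost is $O(\delta)(\|w^n\|_{V_n}^2+\mathcal E_n)$. Three terms remain.

By Lemma B.5, the space-time integral equals

$$\tfrac12\mathcal E_{t_{n+1}}[w^n(t_{n+1})]-\tfrac12\mathcal E_{t_n}[w^n(t_n)]+O(\delta)\|w^n\|_{V_n}^2.$$

The terms at time $t_n$ combine into the bilinear form of $\mathcal E_{t_n}$, evaluated on $w^n-w^{n-1}$ and $w^n$. This is at least

$$\tfrac12\mathcal E_{t_n}[w^n(t_n)]-\tfrac12\mathcal E_n.$$

For the penalty, let $x_E$ be the midpoint of an edge $E$. By (3.1),

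$$[\![\partial_\nu^k(g\odot\theta)]\!]=\mathfrak g(t_n,x_E)\,[\![\partial_\nu^k\theta]\!]+O(\delta^{1-k})\max|\theta|,$$

where the maximum is over the two adjacent cells. Since $\mathfrak g>0$, it follows that $J_n[w^n,z]\ge-C\delta\|w^n\|_{S_n}^2$.

Adding the three terms and using (B.9), we obtain

$$\begin{aligned}\mathcal E_{n+1}&\le\mathcal E_n+C\delta\big(\|w^n\|_{V_n}^2+\mathcal E_n\big)+C\delta^{p+1}\|w^n\|_{V_n}\\&\le(1+C\delta)\,\mathcal E_n+C\delta^{2p+1}.\end{aligned}$$

*Step 3: closing the induction.* The last inequality holds at this step and at all earlier ones, and there are at most $\Lambda/\delta$ steps. Hence $\mathcal E_n\le C\Lambda e^{C\Lambda}\delta^{2p}$. By (B.9),

$$\|w^n\|_{V_n}\le C_\Lambda\delta^p,$$

where $C_\Lambda$ depends only on $p,K,\Lambda$. For small $\delta$, this and Lemma B.1(b) give (B.3) at step $n$.

*Step 4: the stated estimates.* By (B.1) and (B.2), after enlarging $C_\Lambda$,

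$$\sum_{Q\subset\Omega_n}\delta^2\langle y^n-y\rangle_Q^2\le C_\Lambda^2\delta^{2p},\qquad\max_{Q\subset\Omega_n}\langle y^n-y\rangle_Q\le C_\Lambda\delta^{p-1}.$$

On $\Omega_n$ we have $|\eta_\delta-\eta_+|\le|\zeta^n-\zeta|$, and outside $\Omega_n$ both depths vanish. Since $\rho\ge\delta$, the bounds on the depth and the velocity follow.

On $\Gamma_\delta(t)$ we have $|\eta|\le C_\Lambda\delta^{p-1}$. By (G1), each of its points lies within $KC_\Lambda\delta^{p-1}$ of $\Gamma(t)$. Conversely, follow the gradient line through a point of $\Gamma(t)$ between the levels $\pm2C_\Lambda\delta^{p-1}$. This arc lies in $\Omega_n$ by Lemma B.1(b), and $h+\zeta^n$ changes sign on it. So it meets $\Gamma_\delta(t)$. ∎

## Appendix C. Proof of Theorem 5.2

We keep the conventions of Appendix B.

**Lemma C.1.** *If $z\in V_n$ has coefficient vector $\mathbf z$, then $\mathbf z^T\mathbf P\mathbf z\simeq\|z\|_{V_n}^2$.*

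*Proof.* The temporal basis is orthonormal, so it suffices to work in $S_n$. The elevation block is covered by (S1). For the velocity block we apply Lemma 3.1, with

$$\|u\|_X^2=\int_{\Omega_n}\big(\rho|u|^2+\mu\rho^3(\nabla\cdot u)^2\big),\qquad\|(v_j)\|_Y^2=\sum_j\int_{\mathbb T^2}\big(|v_j|^2+\tfrac\mu3d_j^2(\nabla\cdot v_j)^2\big),$$

and $R(v_j)=\sum\mathbf R_jv_j$.

By (B.4) and Lemma B.1, $|\rho_i-\rho|\lesssim\delta$ on the support of each active $b_i$. Since both numbers are at least $\delta$, also $\rho_i\simeq\rho$ there. So on any cell only $O(1)$ levels contribute, and each has $d_j\simeq\rho$.

Let $\beta_j(s)=s\,\alpha_j(s)$. Over the indices $i\sim Q$ of an active cell, the array $\alpha_j(\rho_i)$ has size $O(d_j^{-1/2})$ and oscillation $O(\delta d_j^{-3/2})$. The array $\beta_j(\rho_i)$ has size $O(d_j^{1/2})$ and oscillation $O(\delta d_j^{-1/2})$.

*Step 1: the norm of $R$.* By (S1) and (3.1), in $L^2(Q)$ for an active cell $Q$,

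$$\|\mathbf R_jv\|\lesssim d_j^{-1/2}\|v\|,\qquad\|\nabla\cdot\mathbf R_jv\|\lesssim d_j^{-1/2}\|\nabla\cdot v\|+d_j^{-3/2}\|v\|.$$

Since $d_j\simeq\rho$ and $\mu\le1$, summing over cells and levels gives $\|R\|\lesssim1$.

*Step 2: a right inverse.* Given $u$, let $v_j$ have coefficients $\beta_j(\rho_i)u_i$ for active $i$, and zero otherwise. Then $R(v_j)=u$. On an active cell,

$$\|v_j\|\lesssim d_j^{1/2}\|u\|,\qquad\|\nabla\cdot v_j\|\lesssim d_j^{1/2}\|\nabla\cdot u\|+d_j^{-1/2}\|u\|.$$

So the active cells contribute $O(\|u\|_X^2)$ to $\|(v_j)\|_Y^2$.

An inactive cell $Q$ is dry at time $t_n$, so only levels with $d_j\simeq\delta$ occur on it. By (S1), it contributes at most $C\delta^3\sum|u_i|^2$, the sum being over the active $i\sim Q$. Each $\delta^3|u_i|^2$ is bounded by $C\int_{Q'}\rho|u|^2$ for an active cell $Q'$ in the support of $b_i$. Each $Q'$ is used $O(1)$ times.

Thus $\|(v_j)\|_Y\lesssim\|u\|_X$, and Lemma 3.1 applies. ∎

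*Proof of Theorem 5.2.* Lemmas B.4 and C.1 give the bound on the singular values. Hence $\mathbf P^{-1}\mathbf K^T\mathbf P^{-1}\mathbf K$ has bounded condition number.

For this system, the energy norm of the conjugate gradient error is the left side of (5.3). It is initially $O(1)$, because Appendix B shows that the exact solution of (5.2) has $V_n$ norm $O(1)$. So $O(\log N)$ iterations suffice.

The matrix $\mathbf K$ has $O(N^2)$ nonzero entries. Since $\delta\le\rho_i\lesssim1$, only $O(\log N)$ of the matrices $\mathbf R_j$ are nonzero. Each $\mathbf A_j^{-1}$ is applied in $O(N^2\log N)$ operations. One time step therefore costs $O(N^2\log^3N)$, and there are at most $\Lambda N$ steps. ∎
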